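\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\PR}{\mathrm{PR}(\A,B)}
\newcommand{\FW}{\mathrm{FW}(\A,B)}
\newcommand{\prjoin}{\vee_{\mathrm{PR}}}
\newcommand{\fwjoin}{\vee_{\mathrm{FW}}}
\newcommand{\setm}{\smallsetminus}
\newcommand{\set}[2]{\{#1 \mid #2\}}

\title[The lattice property of the facial weak order]{A Short Proof of the Lattice Property \\ of the Facial Weak Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
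A theorem of Dermenjian, Hohlweg, McConville and Pilaud states that the facial weak order of a central hyperplane arrangement is a lattice whenever its poset of regions is one.
We prove it by constructing the join of two arbitrary faces.
The construction rests on two elementary facts: a cone is cut out by its walls, and a convex set meeting every open orthant contains the origin.
It needs no simpliciality assumption and no earlier result on posets of regions, and it also applies to affine arrangements and oriented matroids.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A \emph{central hyperplane arrangement} $\A$, that is, a finite set of linear hyperplanes, cuts a real vector space into polyhedral cones.
These cones are its \emph{faces}, and those of full dimension are its \emph{regions}.
Once a base region $B$ is chosen, regions can be compared through the sets of hyperplanes that separate them from $B$.
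This gives the \emph{poset of regions} $\PR$ of P.~H.~Edelman \cite{Ede84}.
By work of A.~Bj\"orner, P.~H.~Edelman and G.~M.~Ziegler \cite{BEZ90}, it is a lattice for every $B$ if $\A$ is simplicial, and for a suitable $B$ if $\A$ is supersolvable.

The regions containing a given face form an interval of $\PR$, and the \emph{facial weak order} $\FW$ compares two faces through the endpoints of their intervals.
For the braid arrangement, this order and its lattice property are due to D.~Krob, M.~Latapy, J.-C.~Novelli, H.-D.~Phan and S.~Schwer \cite{KLNPS01}.
P.~Palacios and M.~Ronco \cite{PR06} defined it for all finite Coxeter groups, where A.~Dermenjian, C.~Hohlweg and V.~Pilaud \cite{DHP18} computed its joins and meets.
Our subject is the general theorem of A.~Dermenjian, C.~Hohlweg, T.~McConville and V.~Pilaud \cite[Theorem~4.1]{DHMP19}: \emph{if $\PR$ is a lattice, then so is $\FW$.}

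The argument in \cite{DHMP19} is local.
It classifies the cover relations of $\FW$, uses \cite[Lemma~2.1]{BEZ90} to reduce to two faces covering a third, and passes to a subarrangement.
It then treats three configurations separately, using the theorem that a lattice of regions has a simplicial base region.
One of the three computations can fail for nonsimplicial arrangements (Remark~\ref{rem:local}).
Recently, A.~Li and S.~Wang \cite[Theorem~16.3]{LW26} proved the theorem and its converse for all real affine arrangements, in a study that identifies the faces with the intervals of nonzero M\"obius value.%
\footnote{We have not seen their proof in full. We therefore do not compare it with ours step by step, and claim no priority for any step the two may share.}

The proof given here is global and has no cases.
It uses no cover relations, local lattice criterion, localization, simplicial regions or M\"obius functions.
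Section~\ref{sec:order} recalls the definitions and records how signs change along a line.
Section~\ref{sec:lattice} derives two short lemmas from this and proves the theorem (Theorem~\ref{thm:main}) in two steps:
\begin{itemize}
\item joins of regions realize all sign patterns on a certain set of hyperplanes, so by convexity a suitable face lies on all of these hyperplanes;
\item a single composition of covectors shows that this face is the required join.
\end{itemize}
No proof in these two sections relies on a cited result.
Section~\ref{sec:further} collects by-products: a formula for the join, the converse, and the extension to complexes of oriented matroids.
We do not revisit the results of \cite{DHMP19} on semidistributivity and homotopy types.

Let us finally indicate what is borrowed.
The description of the order by signs is from \cite[Theorem~3.9]{DHMP19}.
The shape of the join is known from \cite[Theorem~3.19]{DHP18} for Coxeter groups, and from E.~J.~Hanson's formula \cite[Section~2]{Han23} for those joins that exist in his order on intervals of a lattice.
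The link between joins of regions and convexity goes back to \cite[Section~5]{BEZ90}.
Our two lemmas are folklore, and the orthants met by a convex set were studied by J.~Lawrence \cite{Law83}.
Our contribution is the way these are combined in Section~\ref{subsec:join}.

\section{Facial weak order and covectors}
\label{sec:order}

This section fixes notation, which mostly follows \cite{DHMP19}.
Its content is standard, see also \cite[Chapter~4]{BLSWZ99}.

\subsection{Hyperplane arrangements}

Let $\A$ be a finite set of linear hyperplanes in a finite-dimensional Euclidean space, and choose a normal vector $e_H$ for each $H \in \A$.
The \emph{covector} of a point $x$ is the map sending $H \in \A$ to the sign of $\langle e_H, x\rangle$.
Signs are ordered by $- < 0 < +$.
The \emph{face} with covector $F$ is the closure of the set of points with covector $F$, and we denote it by $F$ as well.
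Thus $F \subseteq G$ if and only if $G$ agrees with $F$ wherever $F$ is nonzero.
The \emph{regions} are the faces with no zero entry.

The \emph{composition} $F \circ G$ is obtained from $F$ by replacing each zero entry by the corresponding entry of $G$, and $-G$ is obtained from $G$ by reversing all signs.
The next lemma contains all the geometry that we need.

\begin{lemma}
\label{lem:lines}
Let $F$ and $G$ be two faces.
\begin{enumerate}
\item Both $F \circ G$ and $F \circ (-G)$ are faces. They are regions if $G$ is a region.
\item If $F(H) = +$ and $G(H) = -$, then some face vanishes at $H$ and agrees with $F$ and $G$ wherever these two agree.
\item If $F$ and $G$ are regions, there is a sequence of regions from $F$ to $G$ in which each step changes one sign and no sign changes twice.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ and $y$ be points with covectors $F$ and $G$.
For (1), take $x \pm \varepsilon y$ with $\varepsilon > 0$ small.
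For (2), take the point where the segment $[x,y]$ crosses $H$.
For (3), choose $y$ in the interior of $G$ and outside the finitely many proper subspaces $\R x + (H \cap K)$ with $H \ne K$ in $\A$.
Then $[x,y]$ crosses the hyperplanes one at a time, and each at most once.
\end{proof}

\subsection{Poset of regions}

Fix a region $B$, and orient the normal vectors so that all entries of $B$ are positive.
The \emph{separation set} of a region $R$ is
\[
S(R) = \set{H \in \A}{R(H) = -}.
\]
The \emph{poset of regions} $\PR$ orders the regions by inclusion of their separation sets.

\begin{example}
\label{ex:planes}
Let $H_1, H_2, H_3, H_4$ be the planes of $\R^3$ defined by the forms $x_1$, $x_2$, $x_3$ and $x_1+x_2+x_3$, and let $B$ be the positive orthant.
Every subset of $\A$ is a separation set, except for $\{H_4\}$ and $\{H_1,H_2,H_3\}$.
So the union of two separation sets is either a separation set or $\{H_1,H_2,H_3\}$, and the only separation set containing the latter is $\A$.
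Hence $\PR$ is a lattice.
This arrangement is not simplicial, as the region $(-,+,+,+)$ has four facets.
\end{example}

\subsection{Facial intervals and facial weak order}

A region contains a face $F$ exactly when it agrees with $F$ wherever $F$ is nonzero.
These regions therefore form the interval of $\PR$ between $m_F = F \circ B$ and $M_F = F \circ (-B)$, and
\begin{equation}
\label{eq:ends}
S(m_F) = \set{H \in \A}{F(H) < 0},
\qquad
S(M_F) = \set{H \in \A}{F(H) \le 0}.
\end{equation}

\begin{defn}[{\cite[Definition~2.9]{DHMP19}}]
The \emph{facial weak order} $\FW$ is the set of faces, with $F \le G$ when $m_F \le m_G$ and $M_F \le M_G$ in $\PR$.
\end{defn}

By \eqref{eq:ends}, this definition reads
\begin{equation}
\label{eq:order}
F \le G \quad\iff\quad G(H) \le F(H) \text{ for all } H \in \A.
\end{equation}
In particular, $B$ is the minimum of $\FW$, the two orders agree on regions, and $m_F \le F \le M_F$ for every face $F$.

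\section{Lattice property of the facial weak order}
\label{sec:lattice}

This section is devoted to the following statement.

\begin{theorem}[{\cite[Theorem~4.1]{DHMP19}}]
\label{thm:main}
Let $\A$ be any central hyperplane arrangement and $B$ any of its regions.
If $\PR$ is a lattice, then so is $\FW$.
\end{theorem}

By \eqref{eq:order}, the common upper bounds of two faces are described by linear inequalities, some strict and some weak.
We will find the join by discarding the redundant weak inequalities and turning the remaining ones into equalities.
There is one lemma for each of these two operations.

\subsection{Walls and orthants}

Let $M$ be a region and $T \subseteq S(M)$.
We call $H \in T$ a \emph{wall of $T$} if some region is positive at $H$ and negative on $T \setm \{H\}$.
Geometrically, these are the walls of the cone given by $\langle e_H, x \rangle \le 0$ for all $H \in T$.

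\begin{lemma}
\label{lem:walls}
A face which is nonpositive on the walls of $T$ is nonpositive on $T$.
\end{lemma}

\begin{proof}
Suppose that a face $F$ is positive somewhere on $T$.
On $T$, the regions $M$ and $F \circ M$ differ exactly where $F$ is positive.
Walk from $M$ to $F \circ M$ as in Lemma~\ref{lem:lines}\,(3).
The first $H \in T$ whose sign changes is a wall of $T$, and $F(H) = +$.
\end{proof}

The second lemma is the covector form of the fact that a convex set meeting every open orthant contains the origin.

\begin{lemma}
\label{lem:orthants}
Let $N, D, P$ be disjoint subsets of $\A$.
Suppose that for every $I \subseteq D$, some face is negative on $N \cup I$ and positive on $P \cup (D \setm I)$.
Then some face is negative on $N$, zero on $D$, and positive on $P$.
\end{lemma}

\begin{proof}
Write $D = \{H_1, \dots, H_d\}$, and consider only faces negative on $N$ and positive on $P$.
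We claim that for $0 \le k \le d$, every choice of nonzero signs on $H_{k+1}, \dots, H_d$ is realized by such a face vanishing on $H_1, \dots, H_k$.
For $k = 0$, this is the hypothesis.
To pass from $k$ to $k+1$, apply Lemma~\ref{lem:lines}\,(2) to two faces whose chosen signs differ only at $H_{k+1}$.
For $k = d$, the claim is the conclusion.
\end{proof}

\subsection{Join of two faces}
\label{subsec:join}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\FW$ is finite and has a minimum, it suffices to show that any two faces $X$ and $Y$ have a join.
Set
\[
N = S(m_X) \cup S(m_Y),
\qquad
T = S(M_X) \cup S(M_Y),
\qquad
M = M_X \prjoin M_Y,
\]
so that $N \subseteq T \subseteq S(M)$.
By \eqref{eq:ends}, a face is an upper bound of $X$ and $Y$ if and only if it is negative on $N$ and nonpositive on $T$.
Let $D$ be the set of walls of $T$ that are not in $N$.
Then
\begin{equation}
\label{eq:key}
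\text{every face nonpositive on $N \cup D$ is nonpositive on $S(M)$.}
\end{equation}
Indeed, such a face $F$ is nonpositive on $T$ by Lemma~\ref{lem:walls}.
So $M_F$ is above $M_X$ and $M_Y$, hence above $M$.

\medskip\noindent
\textbf{First step: construction of a face $W$.}
For $H \in D$, choose a region $R_H$ which is positive at $H$ and negative on $T \setm \{H\}$.
As $H \in T \setm N$, some $F \in \{X,Y\}$ vanishes at $H$.
All zeros of $F$ lie in $T$, so the region $J_H = F \circ (-R_H)$ satisfies
\[
S(J_H) = S(m_F) \cup \{H\}.
\]

For $I \subseteq D$, let $Q_I$ be the join in $\PR$ of $m_X$, $m_Y$ and the regions $J_H$ with $H \in I$.
The union of the separation sets of these regions is $N \cup I$, so $Q_I$ is negative on $N \cup I$.
This union is contained in $S(M)$, and in $S(R_H)$ for each $H \in D \setm I$.
Hence $Q_I \le M$, and $Q_I \le R_H$ for each $H \in D \setm I$.
It follows that $Q_I$ is positive outside $S(M)$ and on $D \setm I$.
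Lemma~\ref{lem:orthants} now gives a face $W$ which is
\begin{equation}
\label{eq:W}
\text{negative on $N$, \quad zero on $D$, \quad positive outside $S(M)$.}
\end{equation}

\medskip\noindent
\textbf{Second step: any face $W$ satisfying \eqref{eq:W} is the join.}
By \eqref{eq:key}, $W$ is nonpositive on $T$, so it is an upper bound of $X$ and $Y$.
Let $U$ be any upper bound.
The face $U \circ (-W)$ agrees with $U$ on $N$, where $U$ is nonzero, and on $D$, where $W$ is zero.
By \eqref{eq:key}, it is therefore nonpositive on $S(M)$.

Suppose that $U(H) > W(H)$ for some $H \in \A$.
Then $W(H) \ne +$, so $H \in S(M)$.
Moreover, either $U(H) = +$, or $U(H) = 0$ and $W(H) = -$.
Thus $U \circ (-W)$ is positive at $H$, a contradiction.
Hence $W \le U$ by \eqref{eq:order}.
\end{proof}

\begin{example}
\label{ex:join}
In Example~\ref{ex:planes}, take $X = (-,0,+,+)$ and $Y = (-,+,0,+)$.
Then $N = \{H_1\}$, $T = \{H_1,H_2,H_3\}$, $M = -B$ and $D = \{H_2,H_3\}$.
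The four regions $Q_I$ are
\[
(-,+,+,+), \qquad (-,-,+,+), \qquad (-,+,-,+), \qquad (-,-,-,-),
\]
and $X \fwjoin Y$ is the ray $(-,0,0,-)$.
\end{example}

\begin{remark}
\label{rem:local}
The faces $X$ and $Y$ of Example~\ref{ex:join} are facets of $Z = (-,+,+,+)$, they both cover $Z$ in $\FW$, and $X \cap Y = \{0\}$.
In this situation, Proposition~4.9 of the arXiv version of \cite{DHMP19} asserts that $X \fwjoin Y = \{0\}$.
But $\{0\}$ is not above $X$, because $X(H_1) = -$.
That local computation thus does not cover all nonsimplicial arrangements, although the theorem holds as stated.
\end{remark}

\section{Further lattice properties}
\label{sec:further}

We close with three complements, none of which is needed for Theorem~\ref{thm:main}.

\subsection{Formula for the join}

A \emph{lower wall} of a region $M$ is a hyperplane $H \in S(M)$ such that $S(M) \setm \{H\}$ is the separation set of a region.
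The following statement is the analogue of the formula of \cite[Theorem~3.19]{DHP18}.

\begin{corollary}
If $\PR$ is a lattice, then $X \fwjoin Y$ is the intersection of the region $M = M_X \prjoin M_Y$ with those of its lower walls at which neither $X$ nor $Y$ is negative.
\end{corollary}

\begin{proof}
We keep the notation of Section~\ref{subsec:join}.
By \eqref{eq:key} and \eqref{eq:W}, the face $M \cap \bigcap_{H \in D} H$ contains $W$.
So it also satisfies \eqref{eq:W}, and it is the join by the second step.
It remains to see that $D$ is the set of lower walls of $M$ outside $N$.

A lower wall $K$ of $M$ lies in $T$, since otherwise the region with separation set $S(M) \setm \{K\}$ would be above $M_X$ and $M_Y$.
This region then shows that $K$ is a wall of $T$.
Conversely, let $H \in D$ and walk from $M$ to $W \circ R_H \ne M$ as in Lemma~\ref{lem:lines}\,(3).
The first step changes a sign at some $K$ with $W(K) = 0$, so that $K \in S(M)$ and $R_H(K) = +$.
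Thus $K$ is a lower wall of $M$.
It therefore lies in $T$, which forces $K = H$.
\end{proof}

Meets are obtained from joins through the order-reversing involution $F \mapsto -F$.

\subsection{Sublattice and converse}

The converse of Theorem~\ref{thm:main} was proposed in \cite[Conjecture~4.4]{DHMP19} and proved by A.~Li and S.~Wang.
We include the short argument, as it is used again below.

\begin{proposition}[{\cite[Theorem~16.3]{LW26}}]
\label{prop:converse}
If $\FW$ is a lattice, then $\PR$ is a sublattice of it.
\end{proposition}

\begin{proof}
If $W$ is the join in $\FW$ of two regions $R$ and $R'$, then $R, R' \le m_W \le W$.
Hence $W = m_W$ is a region.
For meets, use $M_W$ instead.
\end{proof}

\subsection{Oriented matroids and affine arrangements}

Following H.-J.~Bandelt, V.~Chepoi and K.~Knauer \cite{BCK18}, a \emph{complex of oriented matroids} on a finite set $E$ is a nonempty set $\cL \subseteq \{-,0,+\}^E$ such that, for all $F, G \in \cL$:
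\begin{itemize}
\item $F \circ (-G) \in \cL$;
\item if $F(e)G(e) = -$, then some element of $\cL$ vanishes at $e$ and agrees with $F \circ G$ at every $f \in E$ with $F(f)G(f) \ne -$.
\end{itemize}
It is \emph{simple} if each coordinate takes all three values on $\cL$, and the product of any two distinct coordinates takes both nonzero values.
Its \emph{topes} are then its elements with no zero entry.
Simple oriented matroids and real affine arrangements are examples.
Fix a tope $B$, reorient so that $B$ is positive, and order $\cL$ by \eqref{eq:order}.

\begin{theorem}
\label{thm:com}
In this order, a simple complex of oriented matroids is a lattice (resp.~a meet-semilattice) if and only if its subposet of topes is one.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:lines} holds with $\cL$ in place of the faces and topes in place of regions.
Parts (1) and (2) follow from the axioms, since $F \circ G = F \circ (-(F \circ (-G)))$.
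Part (3) says that the topes induce an isometric subgraph of the hypercube $\{-,+\}^E$, which is \cite[Proposition~2]{BCK18}.
Lemmas~\ref{lem:walls} and~\ref{lem:orthants} follow as before.

A finite poset with a minimum is a meet-semilattice exactly when every pair with an upper bound has a join.
Suppose that the topes have this property, and let $X, Y \le U$ in $\cL$.
Then $M_X, M_Y \le M_U$, so the tope $M$ of Section~\ref{subsec:join} exists.
Each $Q_I$ exists too, being a join of topes below $M$.
That proof therefore produces the join of $X$ and $Y$.
The converse follows as in Proposition~\ref{prop:converse}.

Finally, a finite meet-semilattice is a lattice exactly when it has a maximum.
As $F \le M_F$ for all $F \in \cL$, one of the two posets has a maximum if and only if the other does.
\end{proof}

For affine arrangements, this recovers the equivalences of \cite[Theorem~16.3]{LW26}.
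For oriented matroids, it confirms the extension of the lattice theorem suggested in the introduction of \cite{DHMP19}, without the simpliciality assumed there.

\end{document}
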